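\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}

\title{A Short Proof for Non-adaptive Stochastic\\ Minimum Spanning Tree Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Stochastic MST Identification problem with binary weights, each edge of a graph has a random weight in $\{0,1\}$, and edges are queried until some spanning tree is known to be minimum. Diwan, Hellerstein, Khanna and Song gave an $O(\log |E|)$-approximation algorithm for choosing the best fixed query order. Their proof rests on a structure theorem for certificates, from which they assemble a submodular goal function with three kinds of terms. We give a simpler proof. Our goal function has one matroid rank term per edge, and we check its properties directly, with no structure theorem. We also include short proofs of the greedy and sampling steps, so that the argument uses only textbook facts. The resulting approximation factor is $16\ln|E|+10$.
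\end{abstract}

\section{Introduction}

Consider a connected graph $G=(V,E)$ whose edge weights are hidden. The weights are independent, and edge $e$ has weight 1 with a known probability $p_e$ and weight 0 otherwise. A query reveals one weight. We may stop as soon as we can name a tree that is a minimum spanning tree (MST) whatever the remaining weights are. Minimizing the expected number of queries is the \emph{MST-ID problem}, introduced by Diwan, Hellerstein, Khanna and Song~\cite{DHKS}. In its \emph{non-adaptive} version, the order of the queries is fixed in advance.

Their main theorem for general graphs is a polynomial-time $O(\log|E|)$-approximation algorithm for the non-adaptive version~\cite[Theorem~6.3]{DHKS}. We reprove it as Theorem~\ref{thm:main}. Like theirs, our algorithm is randomized and reduces the problem to Submodular Ranking. The proof has two parts.

\vspace{2mm}
{\bf\noindent The goal function}~~
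The reduction needs, for each realization of the weights, a monotone submodular function of polynomial range that reaches its maximum exactly on the query sets that allow us to stop. The construction in~\cite{DHKS} uses two minors of $G$, the connected and the 2-edge-connected components of the weight 0 subgraph, and an auxiliary bipartite graph for each connected component. Its correctness depends on a lemma that splits every certificate into a cotree, a family of spanning trees and a family of vertex covers~\cite[Lemma~6.1]{DHKS}.

We replace all of this with one formula. The distance of a query set $S$ from the goal is
\[
\sum_{e\notin S}\bigl(r_e(K_e)-r_e(K_e\cap S)\bigr).
\]
If giving $e$ weight 0 puts it on a cycle of weight 0 edges, then $K_e$ is the union of all weight 0 cycles after this change, and $r_e$ is the graphic rank function. Otherwise $K_e$ and $r_e$ are defined dually. The point is that an unqueried edge could have either weight, so a certificate must remain valid when that weight is changed.

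\vspace{2mm}
{\bf\noindent Ranking and sampling}~~
The remaining steps are cited in~\cite{DHKS}, and those citations apply to our function too. For completeness we prove what we need. We draw a single sample of realizations and greedily minimize a harmonic potential on it.

\subsection{Related work}

MST identification with queries originates in the adversarial model of Erlebach et al.~\cite{EHKMR}. Certificates for minimum-weight matroid bases were studied by Merino and Soto~\cite{MS} and by Diwan, Hellerstein, Megow and Schl\"oter~\cite{DHMS}. Ghuge et al.~\cite{GMS} gave a logarithmic approximation for the related non-adaptive problem of finding a basis of active elements.

The closest work is~\cite{DHKS}. Our Lemma~\ref{lem:cert} is a rewording of their Lemma~2.2, and we prove it from the definitions. Two of their three kinds of terms already measure rank on the weight 0 cycles and dual rank on the weight 1 bonds. The new step is to take these ranks after changing the weight of one unqueried edge, which makes the bipartite graphs and the structure theorem unnecessary. Switching a term off once its edge is queried is an instance of the standard OR construction for submodular functions~\cite{GB,DHK}.

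The reduction of non-adaptive probing to Submodular Ranking, with sampling, is due to Brody et al.~\cite{BDHL}. The greedy algorithm for Submodular Ranking and its logarithmic guarantee are due to Azar and Gamzu~\cite{AG}; see also the analyses of Im et al.~\cite{INZ} and Al-Thani et al.~\cite{ACN}. Lemma~\ref{lem:greedy} is a version of this known result, and its proof is a form of the histogram argument of Feige et al.~\cite{FLT}. Optimizing over one fixed sample is the sample average approximation method~\cite{KSH}.

\section{Preliminaries}

\subsection{Basic definitions and notation}

{\bf\noindent Graphs.}
The graph $G=(V,E)$ is connected, with loops and parallel edges allowed, and $m=|E|\ge1$. We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$. Cycles are simple and are viewed as edge sets; a loop is a cycle. A \emph{bond} is a minimal nonempty edge cut. Every cut is a disjoint union of bonds, and a cycle and a bond never share exactly one edge.

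\vspace{2mm}
{\bf\noindent Certificates.}
A \emph{realization} is a weight vector $\alpha\in\{0,1\}^E$. When $\alpha$ is fixed, $E_0$ and $E_1$ denote its sets of weight 0 and weight 1 edges, and for $S\subseteq E$ we put $S_0=S\cap E_0$ and $S_1=S\cap E_1$. The set $S$ is a \emph{certificate} for $\alpha$ if a single spanning tree is an MST for all realizations that agree with $\alpha$ on $S$.

\vspace{2mm}
{\bf\noindent The non-adaptive problem.}
For a permutation $\pi$ of $E$, let $\cost(\pi)$ be the expected length of the shortest prefix of $\pi$ that is a certificate for the random realization. Let $\OPT=\min_\pi\cost(\pi)$.

\subsection{A property of MST certificates}

\begin{lemma}\label{lem:cert}
A set $S$ is a certificate for $\alpha$ iff every edge $f\notin S$ lies on a cycle contained in $S_0+f$ or on a bond contained in $S_1+f$.
\end{lemma}

\begin{proof}
Let $U=E\setminus S$.

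\smallskip
{\bf\noindent $\Rightarrow$}
Let $T$ be the certified tree and let $f\in U$. If $f\notin T$, give $f$ weight 0 and the rest of $U$ weight 1. Since $T$ is still an MST, no edge of the fundamental cycle of $f$ is heavier than $f$, so this cycle is contained in $S_0+f$. If $f\in T$, give $f$ weight 1 and the rest of $U$ weight 0. No edge of the fundamental bond of $f$ is lighter than $f$, so this bond is contained in $S_1+f$.

\smallskip
{\bf\noindent $\Leftarrow$}
Run Kruskal's algorithm, scanning $S_0$, then $U$, then $S_1$, with fixed orders inside $S_0$ and $S_1$. An edge $f\in U$ on a cycle in $S_0+f$ is rejected. An edge $f\in U$ on a bond in $S_1+f$ is accepted, because it is the first edge of that bond to be scanned. So the output tree does not depend on the order inside $U$. For any binary weights on $U$, some such order makes the whole scan sorted by weight. Hence the tree is an MST for all of them.
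\end{proof}

The condition involves only the queried weights and can be tested in polynomial time. When it holds, the proof supplies the tree to output.

\subsection{Matroids}

Let $r$ and $r^*$ be the rank functions of the graphic matroid of $G$ and of its dual. Thus $r(X)$ is the size of a largest forest in $X$, and $r^*(X)=|X|+r(E\setminus X)-r(E)$. The circuits of these two matroids are the cycles and the bonds of $G$, respectively. We use two standard facts about the rank function $\rho$ of a matroid~\cite[Chapters~1 and~2]{Oxley}.
\begin{itemize}
\item[(R1)] The increment $\rho(X+f)-\rho(X)$ is nonnegative and does not increase as $X$ grows.
\item[(R2)] For $X\subseteq K$, we have $\rho(X)=\rho(K)$ iff every $f\in K\setminus X$ lies on a circuit contained in $X+f$.
\end{itemize}

\section{Non-adaptive MST identification}

\subsection{Submodular Ranking}

It is convenient to measure the distance from the goal. Call $d:2^E\to\{0,1,\ldots,Q\}$ a \emph{deficit function} if $d(E)=0$ and, for every $f\in E$, the \emph{gain} $d(S)-d(S+f)$ is nonnegative and does not increase as $S$ grows. Then $d(\emptyset)-d$ is a monotone submodular goal function in the sense of~\cite{DHKS}. If $d(C)=0$, adding the elements of $C$ to $S$ one at a time shows that
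\begin{equation}\label{eq:gain}
\sum_{f\in C}\bigl(d(S)-d(S+f)\bigr)\ \ge\ d(S)-d(S\cup C)\ =\ d(S).
\end{equation}
The \emph{cover time} $\tau(d,\pi)$ is the length of the shortest prefix of $\pi$ on which $d$ is zero. Let $H(a)=1+\frac12+\cdots+\frac1a$, with $H(0)=0$.

\begin{lemma}\label{lem:greedy}
Let $d_1,\ldots,d_N$ be deficit functions with values at most $Q$, and let $\Phi(S)=\sum_i H(d_i(S))$. Build a permutation $\pi$ by repeatedly appending to the current prefix $S$ an element $f\notin S$ that minimizes $\Phi(S+f)$. Then for every permutation $\sigma$,
\[
\sum_i\tau(d_i,\pi)\ \le\ 4H(Q)\sum_i\tau(d_i,\sigma).
\]
\end{lemma}

\begin{proof}
Let $P_t$ and $P^*_k$ be the prefixes of $\pi$ and $\sigma$ of lengths $t$ and $k$. Let $R_t$ and $R^*_k$ count the functions that are positive on $P_t$ and on $P^*_k$. The two total cover times are $\sum_{t<m}R_t$ and $\sum_{k<m}R^*_k$. Put $\Delta_t=\Phi(P_t)-\Phi(P_{t+1})\ge0$.

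At least $R_t-R^*_k$ indices $i$ have $d_i(P_t)>0=d_i(P^*_k)$. Since $H(a)-H(b)\ge(a-b)/a$ for $0\le b\le a$ and $a\ge1$, inequality~\eqref{eq:gain} shows that each of them contributes at least 1 to the middle sum below. The other indices contribute nonnegatively, so the greedy choice gives
\[
k\Delta_t\ \ge\ \sum_{f\in P^*_k}\bigl(\Phi(P_t)-\Phi(P_t+f)\bigr)\ \ge\ R_t-R^*_k .
\]
Take the least $k$ with $R^*_k\le R_t/2$, which exists because $R^*_m=0$. We obtain
$R_t\le 2\Delta_t\cdot|\{k<m: R_t<2R^*_k\}|$, and therefore
\[
\sum_{t<m}R_t\ \le\ 2\sum_{k<m}\ \sum_{t<m:\ R_t<2R^*_k}\Delta_t .
\]
If $u$ is the first index in an inner sum, then by telescoping that sum is at most $\Phi(P_u)\le H(Q)R_u\le 2H(Q)R^*_k$. The lemma follows.
\end{proof}

\subsection{Definition of the goal functions}

Fix a realization $\alpha$. To each edge $e$ we assign a set $K_e$ containing $e$ and a rank function $r_e$.

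\vspace{2mm}
{\bf\noindent Cycle case:}
If $e$ lies on a cycle contained in $E_0+e$, let $K_e$ be the union of \emph{all} cycles contained in $E_0+e$, and let $r_e=r$.

\vspace{2mm}
{\bf\noindent Bond case:}
Otherwise the ends of $e$ are in different components of $(V,E_0-e)$. The edges leaving one of these two components form a cut, so $e$ lies on a bond contained in $E_1+e$. Let $K_e$ be the union of \emph{all} bonds contained in $E_1+e$, and let $r_e=r^*$.

\vspace{2mm}
\noindent
(This dichotomy is a special case of Minty's painting lemma~\cite{Minty}.) Define
\begin{equation}\label{eq:def}
d_\alpha(S)=\sum_{e\notin S}\bigl(r_e(K_e)-r_e(K_e\cap S)\bigr).
\end{equation}
This is computable in polynomial time. In the cycle case $K_e$ consists of the non-bridge edges of $(V,E_0+e)$, and in the bond case it consists of the edges joining different components of $(V,E_0-e)$.

\begin{lemma}\label{lem:goal}
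The function $d_\alpha$ is a deficit function with values at most $m^2$. Moreover, $d_\alpha(S)=0$ iff $S$ is a certificate for $\alpha$.
\end{lemma}

\begin{proof}
Regard the term of $e$ in~\eqref{eq:def} as a function of $S$ that is zero when $e\in S$. It lies between 0 and $m$ and does not increase as $S$ grows. Its gain from $e$ equals the term itself. Its gain from $f\ne e$ is $r_e(K_e\cap(S+f))-r_e(K_e\cap S)$ while $e\notin S$, and is zero once $e\in S$. By (R1), all these gains are nonnegative and do not increase as $S$ grows. Summing over $e$ proves the first statement.

\smallskip
{\bf\noindent $\Rightarrow$}
Suppose $d_\alpha(S)=0$, and let $e\notin S$. Then $r_e(K_e\cap S)=r_e(K_e)$, and we apply (R2) to $e\in K_e\setminus S$. In the cycle case $K_e\cap S\subseteq S_0$, so $e$ lies on a cycle in $S_0+e$. In the bond case $K_e\cap S\subseteq S_1$, so $e$ lies on a bond in $S_1+e$. By Lemma~\ref{lem:cert}, $S$ is a certificate.

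\smallskip
{\bf\noindent $\Leftarrow$}
Suppose $S$ is a certificate, and let $e\notin S$ be in the cycle case. Any $f\in K_e\setminus S$ lies on a cycle in $E_0+e$. This cycle avoids $S_1$, so $f$ cannot lie on a bond in $S_1+f$: the two would share only $f$. By Lemma~\ref{lem:cert}, $f$ lies on a cycle in $S_0+f$. The latter cycle is contained in $E_0+e$, hence in $K_e$, and hence in $(K_e\cap S)+f$. By (R2), the term of $e$ is zero. The bond case is the same, with cycles and bonds exchanged and the subscripts 0 and 1 exchanged.
\end{proof}

For example, let $G$ be a cycle with exactly one edge $b$ of weight 1. Then $K_b=E$, and $K_e=\{b,e\}$ for every other edge $e$. So $d_\alpha(S)$ is zero if $b\in S$, and is $2|E_0\setminus S|$ otherwise. It vanishes exactly when we have queried $b$ or all the other edges.

\subsection{Reduction to Submodular Ranking}

The algorithm is as follows.

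\vspace{2mm}
{\bf\noindent MST-ID ALG}
\begin{enumerate}
\item Draw $N=m^4$ independent realizations $\alpha_1,\ldots,\alpha_N$ using the probabilities $p_e$. (This is a simulation and makes no queries.)
\item Output the greedy permutation $\pi$ of Lemma~\ref{lem:greedy} for $d_{\alpha_1},\ldots,d_{\alpha_N}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
MST-ID ALG is a polynomial-time $O(\log|E|)$-approximation algorithm for the non-adaptive MST-ID problem. Over the choice of the sample,
\[
\mathbb{E}[\cost(\pi)]\le(16\ln m+10)\OPT,
\]
and $\cost(\pi)\le(16\ln m+9)\OPT$ with probability at least $1-2\exp(-m^2)$.
\end{theorem}

\begin{proof}
The algorithm evaluates~\eqref{eq:def} polynomially many times. Whether $\emptyset$ is a certificate does not depend on the realization. If it is one, every permutation has cost zero. So we may assume that $\OPT\ge1$.

For a permutation $\sigma$, let $c(\sigma)=\frac1N\sum_i\tau(d_{\alpha_i},\sigma)$. By Lemma~\ref{lem:goal}, this is an average of $N$ independent random variables in $[0,m]$, each with mean $\cost(\sigma)$. Hoeffding's inequality~\cite{Hoeffding} says that such an average differs from its mean by more than 1 with probability at most $2\exp(-2N/m^2)=2\exp(-2m^2)$. There are $m!\le\exp(m^2)$ permutations. So with probability at least $1-2\exp(-m^2)$, we have $|c(\sigma)-\cost(\sigma)|\le1$ for all $\sigma$ at once.

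In that event, apply Lemma~\ref{lem:greedy} with $Q=m^2$ and an optimal $\sigma$. Since $H(m^2)\le1+2\ln m$,
\[
\cost(\pi)\le c(\pi)+1\le 4H(m^2)(\OPT+1)+1\le(16\ln m+9)\OPT .
\]
The cost never exceeds $m$, so the remaining event adds at most $2m\exp(-m^2)\le1\le\OPT$ to the expectation.
\end{proof}

\section{Open problems}

The function $d_\alpha$ depends on the weights of unqueried edges through the sets $K_e$. It therefore does not answer the question in~\cite{DHKS} of whether the adaptive problem has a submodular goal function of polynomial goal value. We also leave open their question of a constant-factor approximation for the non-adaptive problem, and the question of whether the sampling step can be made deterministic.

\section*{LLM usage disclosure}

This paper, including its proofs, was written by Claude, a language model.

\end{document}
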